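\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathbf n}
\newcommand{\bl}{\mathbf l}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\br}{br}

\begin{document}

\title{Capability of nilpotent products of cyclic groups in arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D15, Secondary 20F14, 20C07}

\begin{abstract}
We find the center of the $k$-nilpotent product of any family of cyclic groups, for every $k$, and decide when the product is capable. For cyclic groups of orders $1<p^{\alpha_1}\le\cdots\le p^{\alpha_r}$ the criterion is that $r>1$ and $\alpha_r\le\alpha_{r-1}+\lfloor\frac{k-1}{p-1}\rfloor$. This was conjectured by Magidin, who proved it for $k\le p$. We also show that the dimension subgroups of a free product of cyclic groups are the terms of its lower central series, and we compute all lower central factors of a free product of finitely many cyclic $p$-groups.
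\end{abstract}

\maketitle

\section{Introduction}

P.~Hall~\cite{hall} raised the problem of recognizing the central quotients of groups, and pointed out that the difficulty lies in finding sufficient conditions.

\begin{definition}
A group $G$ is \emph{capable} if $G\cong H/Z(H)$ for some group $H$.
\end{definition}

Baer~\cite{baer} determined the capable direct sums of cyclic groups. In class $k$, the role of the direct sum is played by Golovin's $k$-nilpotent product. Magidin~\cite[Theorem~3.19]{magI} proved that if a capable $p$-group of class at most $k$ is generated by elements of orders $1<p^{\alpha_1}\le\cdots\le p^{\alpha_r}$, then
\begin{equation}\label{cond}
r>1\qquad\text{and}\qquad \alpha_r\le\alpha_{r-1}+\left\lfloor\frac{k-1}{p-1}\right\rfloor.
\end{equation}
He asked whether \eqref{cond} is sufficient for a $k$-nilpotent product of cyclic $p$-groups \cite[Question~5.3]{magI}. He conjectured that it is in~\cite{magorders}, where the bound is shown to be attained. Sufficiency was proved for $k<p$ and for $k=p=2$ in~\cite{magI}. The sequel~\cite{magII} repairs a gap in the case $k<p$ and settles $k=p$. Varietal versions, allowing infinite factors but under further hypotheses, appear in~\cite{pm}.

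Magidin's proofs examine the center of the $(k+1)$-nilpotent product by means of Struik's normal forms \cite{struikI,struikII}, which stop at class $p+1$. Beyond that class the lower central series has been studied for special free products; see for example \cite{wg,gaglione,labute}.

In the present work we prove the conjecture for all $k$ and $p$. We then remove the restrictions on the number and the orders of the factors, so that Baer's Theorem extends in full to every class. Instead of collecting commutators we work in the integral group ring of the free product. This requires showing that the group ring detects the lower central series, which by Rips's example~\cite{rips} is not true of all groups. Like the earlier results, ours concern nilpotent products themselves, and give no criterion for their quotients.

The commutative part of the argument concerns the powers of the augmentation ideal of a finite abelian $p$-group. The associated graded ring was determined by Hales~\cite{hales}; see also \cite{baktang,changtang}. We make no claim of novelty for its structure. What we need is a triangular basis which behaves well when tensor factors are permuted, and we prove everything required from the beginning.

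The paper is organized as follows. Section~\ref{sec:defs} fixes notation, and Section~\ref{sec:tensor} constructs the triangular basis. In Section~\ref{sec:lcs} we apply it to the lower central series of a free product of cyclic $p$-groups, and in Section~\ref{sec:center} to centers and capability. Section~\ref{sec:appl} treats arbitrary cyclic factors.

The main results are Theorems~\ref{center} and~\ref{main}, giving the center and proving the conjecture; Theorem~\ref{baer}, the extension of Baer's Theorem; and Theorem~\ref{lcs}, on dimension subgroups and lower central factors.

\section{Definitions and notation}\label{sec:defs}

We follow the conventions of \cite{magI}. The identity is $e$, commutators are left-normed with $[x,y]=x^{-1}y^{-1}xy$, and $G_n$ is the $n$-th term of the lower central series of $G$. The \emph{$k$-nilpotent product} of cyclic groups $C_i$ is $F/F_{k+1}$, where $F$ is their free product. The augmentation ideal of $\Z G$ is $\Delta(G)$.

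We use the following results of Magnus and Witt \cite[Chapter~5]{mks}. Let $K$ be a free group of finite rank and $M=K/K_2$. Then $\Delta(K)^m/\Delta(K)^{m+1}\cong M^{\otimes m}$, and $g\mapsto g-1$ identifies $K_m/K_{m+1}$ with the group $L^{(m)}$ of Lie elements in $M^{\otimes m}$. The group $L^{(m)}$ is a direct summand of $M^{\otimes m}$, and is the image of the left-normed bracketing map $\br\colon M^{\otimes m}\to M^{\otimes m}$. The basic commutators of weight $m$ in a basis of $M$ form a basis of $L^{(m)}$.

Until Section~\ref{sec:appl} we fix a prime $p$, with valuation $v$. The \emph{level} of a positive integer $n$ is $\lfloor\log_pn\rfloor$. Put
\[ \eps_s=(p-1)p^s,\qquad f_a(X)=(1+X)^{p^a}-1. \]
There are $\eps_s$ integers of level $s$, and $\eps_{s+1}-\eps_s\ge p^s$.

Let $\Lambda=\Z_p[[X_1,\dots,X_m]]$ and $\m=(X_1,\dots,X_m)$. The \emph{order} of a series is the least total degree of its terms. For $\eps>0$ put
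\[ \nu_\eps\Bigl(\sum c_{\bl}X^{\bl}\Bigr)=\min_{\bl}\bigl(\eps\,v(c_{\bl})+|\bl|\bigr),\qquad |\bl|=l_1+\dots+l_m. \]
This is a valuation with graded ring $\mathbb F_p[\pi,X_1,\dots,X_m]$, where $\pi$ is the initial form of $p$.

\begin{lemma}\label{newton}
If $0\le s<a$, then $\nu_{\eps_s}(f_a)=(a-s)\eps_s+p^s$, and the minimum is attained exactly at the terms of degrees $p^s$ and $p^{s+1}$.
\end{lemma}

\begin{proof}
We have $v\binom{p^a}{l}=a-v(l)$ and $l\ge p^{v(l)}$. The function $t\mapsto(a-t)\eps_s+p^t$ has successive differences $\eps_t-\eps_s$.
\end{proof}

\section{Tensor products of augmentation ideals}\label{sec:tensor}

Let $I_a=X\Z[X]/(f_a)$, the augmentation ideal of a cyclic group of order $p^a$. Fix $1\le a_1\le\dots\le a_m$, and let
\[ T=I_{a_1}\otimes\dots\otimes I_{a_m}, \]
with variable $X_j$ in the $j$-th factor. A \emph{monomial} is an expression $p^iX^{\bl}$. It is \emph{full} if every $l_j\ge1$, in which case it represents an element of $T$. Its \emph{degree} is $|\bl|$ and its \emph{weight} is the pair $(|\bl|,i)$. Weights are ordered lexicographically.

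Let $T_\lambda$ be the subgroup spanned by the full monomials of weight at least $\lambda$, and write $T_N=T_{(N,0)}$. Thus $T_{(N,i)}=p^iT_N+T_{N+1}$. Since $p^{a_1}T_N\subseteq T_{N+1}$, each $T/T_\lambda$ is a finite $p$-group, so we may compute with coefficients in $\Z_p$.

Call $\n$ \emph{reduced} if $1\le n_j<p^{a_j}$ for all $j$. The $X^{\n}$ with $\n$ reduced form a basis of $T$. The \emph{height} of $X^{\n}$ is the sequence $(h_1,h_2,\dots)$ with $h_a=\sum_{a_j=a}n_j$. Heights are also ordered lexicographically.

Our aim is to find how far down the filtration $p^cX^{\n}$ can be pushed by adding terms of smaller height. The next definition records the answer: factors $p$ are traded for powers of the variables, always at the best available rate.

\begin{definition}
Let $\n$ be reduced, let $s_j$ be the level of $n_j$, and put $b_j=a_j-1-s_j$. For $c\ge0$, consider the indices $j$ with $b_j\le c$. If there are any, let $j(c)$ be the least of them at which $s_j$ is largest. Define $\mu(0,\n)=X^{\n}$ and
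\[ \mu(c+1,\n)=\begin{cases}X_j^{\eps_{s_j}}\mu(c,\n)&\text{if $j=j(c)$ exists,}\\ p\,\mu(c,\n)&\text{otherwise.}\end{cases} \]
When there are no variables, $\mu(c,\emptyset)=p^c$.
\end{definition}

The weight $\wt(c,\n)$ of $\mu(c,\n)$ increases strictly with $c$. With $\max\emptyset=0$, it is
\begin{equation}\label{weight}
\wt(c,\n)=\Bigl(|\n|+\sum_{t=0}^{c-1}\max\{\eps_{s_j}:b_j\le t\},\ \min(c,b_1,\dots,b_m)\Bigr).
\end{equation}
So it depends only on $c$ and the multiset of pairs $(a_j,n_j)$. We write $\deg(c,\n)$ for its first entry, and $c_\lambda(\n)$ for the least $c$ with $\wt(c,\n)\ge\lambda$.

Suppose that $j=j(c)$ exists. Then $j(t)=j$ for $b_j\le t\le c$. If $t<b_j$ and $h=j(t)$ exists, then $b_h<b_j$ and $s_h\le s_j$, so $a_h<a_j$ and $h<j$. Moreover, every $h<j$ with $b_h\le c$ has $s_h<s_j$. In particular, with $\n'=(n_1,\dots,n_{j-1})$,
\begin{equation}\label{rec}
\mu(c,\n)=\mu(b_j,\n')\,X_j^{\,n_j+(c-b_j)\eps_{s_j}}\prod_{h>j}X_h^{n_h}.
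\end{equation}

\subsection*{An upper bound for the index}

\begin{lemma}\label{upper}
Modulo $T_{\wt(c,\n)}$, the element $p^cX^{\n}$ is a combination of basis elements of smaller height. Consequently $\log_p[T:T_\lambda]$ is at most $\sum_{\n}c_\lambda(\n)$, the number of pairs $(c,\n)$ with $\wt(c,\n)<\lambda$.
\end{lemma}

\begin{proof}
First take one variable. Let $n<p^a$ have level $s$, and let $c\ge b=a-1-s$. We claim that in $I_a$ the element $p^cX^n$ is a combination of powers $X^{n'}$ with $n'<n$ and of monomials $p^iX^l$ with
\begin{equation}\label{onevar}
i\le b,\qquad l\ge n+(c-i)\eps_s.
\end{equation}
Consider $p^iX^l$ with $i>b$ and $l\ge n$. By Lemma~\ref{newton}, subtracting a multiple of $X^{l-p^s}f_a$ replaces it by a multiple of $p^{i-1}X^{l+\eps_s}$ plus terms of larger $\nu_{\eps_s}$. Start from $p^cX^n$ and repeat this step, setting aside the terms with $l<n$ or $i\le b$. After finitely many rounds, the remaining terms have $\nu_{\eps_s}$ so large that they lie in the span of the $X^l$ with $l\ge n+c\eps_s$. This proves the claim.

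Now use induction on $m$. If $j(c)$ does not exist, then $\mu(c,\n)=p^cX^{\n}$ and there is nothing to prove. Otherwise apply the claim to $X_j$, where $j=j(c)$. The terms with $n'<n_j$ have smaller height.

To each other term $p^iX_j^l\prod_{h\ne j}X_h^{n_h}$ apply the induction hypothesis, with $i$ in place of $c$, in the variables $X_h$ with $a_h<a_j$. The error terms have smaller height however $X_j^l$ is expanded in the basis. The main terms have weight at least that of $\mu(i,\n')X_j^l\prod_{h>j}X_h^{n_h}$. If $i=b_j$, this monomial is a multiple of $\mu(c,\n)$, by \eqref{rec} and \eqref{onevar}. If $i<b_j$, it has larger degree than $\mu(c,\n)$, because each step from $\mu(i,\n')$ to $\mu(b_j,\n')$ raises the degree by less than $\eps_{s_j}$.

The bound on the index follows by triangularity.
\end{proof}

\begin{lemma}\label{comb}
The map $\mu$ is injective. A full monomial outside its image is divisible either by $p^{a_1}$, or by a monomial
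\[ \mu(c,\n)X_h^{p^{s+1}}, \]
where $\n$ is reduced for $X_1,\dots,X_{h-1}$, the index $j(c)$ exists, $s=s_{j(c)}$, and $c\ge a_h-1-s$.

If $m=2$, the image consists of the full monomials $p^{a_1-1-s}X_1^{l_1}X_2^{l_2}$, with $0\le s<a_1$, that are not divisible by $X_1^{p^s+(a_2-a_1)\eps_s}X_2^{p^{s+1}}$.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from $m=0$. It suffices to examine monomials $\sigma=\mu(c,\n)X_m^l$, with $\n$ reduced for the first $m-1$ variables. Put $s=s_{j(c)}$, or $s=-1$ if $j(c)$ does not exist, and put $s'=a_m-1-c$. There are three cases.

(i) $l<p^{\max(s',s+1)}$. Then $(\n,l)$ is reduced, and $b_m>c$ or $s_m\le s$. So $m$ is not the index $j(c)$ for $(\n,l)$, and $\sigma=\mu(c,(\n,l))$.

(ii) $s'>s$ and $l\ge p^{s'}$. Write $l=n+\tau\eps_{s'}$ with $n$ of level $s'$ and $\tau\ge0$; this can be done in just one way. Every $h<m$ has $s_h<s'$: if $b_h\le c$ then $s_h\le s$, and otherwise $s_h=a_h-1-b_h<s'$. So for $(\n,n)$ we have $b_m=c$ and $j(c+\tau)=m$. By \eqref{rec}, $\sigma=\mu(c+\tau,(\n,n))$.

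(iii) $s'\le s$ and $l\ge p^{s+1}$. Then $\sigma$ has one of the stated divisors; it is $p^{a_1}$ if $s=-1$.

Each pair $(c^*,\n^*)$ in $m$ variables arises exactly once in this way. It comes from (ii), with $c=b_m$, if $j(c^*)=m$, and from (i) otherwise. Hence $\mu$ is injective, and the monomials in (iii) are outside its image. Running through the cases for $m=1$ and then for $m=2$ gives the last statement.
\end{proof}

\subsection*{Relations}

Let $J=(f_{a_1}(X_1),\dots,f_{a_m}(X_m))\subseteq\Lambda$. The \emph{leading monomial} of $\sum c_{\bl}X^{\bl}\ne0$ is the monomial $p^{v(c_{\bl})}X^{\bl}$ of least weight. Ties are broken by taking the largest $l_m$, then the largest $l_{m-1}$, and so on. The leading monomial of a product is the product of the leading monomials.

Call a monomial \emph{redundant} if it is the leading monomial of an element of $J$. Multiples of redundant monomials are redundant. List the full monomials in the order just described, and filter $T$ by the spans of the final segments of the list. The factor belonging to a monomial is trivial if that monomial is redundant, and has order $p$ otherwise. Here we use that $J$ is stable under deleting the terms which omit some variable. Hence
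\begin{equation}\label{count}
\log_p[T:T_\lambda]=\#\{\text{irredundant full monomials of weight}<\lambda\}.
\end{equation}

A series $\rho$ with leading monomial $p^\kappa X^{\bl}$ is \emph{$s$-steep} if $\nu_{\eps_s}(\rho)\ge\kappa\eps_s+|\bl|$. Sorting terms by the valuations of their coefficients, we can then write
\begin{equation}\label{steep}
\rho=\sum_{t=0}^{\kappa}p^{\kappa-t}\rho_t,\qquad \rho_t\in\m^{|\bl|+t\eps_s},
\end{equation}
where $\rho_0$ has leading monomial $X^{\bl}$.

\begin{lemma}\label{pair}
Let $j<h$, $\tau=a_h-a_j$ and $0\le s<a_j$. The ideal generated by $X_hf_{a_j}(X_j)$ and $X_jf_{a_h}(X_h)$ contains an $s$-steep element with leading monomial
\[ p^{a_j-1-s}X_j^{p^s+\tau\eps_s}X_h^{p^{s+1}}. \]
\end{lemma}

\begin{proof}
We may take $m=2$. Write $X,Y$ for the variables, $x=1+X$, $y=1+Y$ and $a=a_j$. Let $J'=(f_a(X)/X,\ f_{a+\tau}(Y)/Y)$. Multiplication by $XY$ identifies $\Lambda/(J'+\m^N)$ with $T/T_{N+2}$. The elements of $J'$ vanish at every \emph{point}, by which we mean a pair of roots of unity $x,y\ne1$ with $x^{p^a}=y^{p^{a+\tau}}=1$.

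\textsc{Step 1:} \emph{Lines.} For $0\le s<a$, let $\mathcal L_s$ consist of the ``lines'' in the following table. Each has a parameter $z$.
\[
\begin{array}{llll}
\text{line}&\text{range}&z&\text{values of }d\\ \hline
x=y^{p^tu}&0\le t\le\tau,\ \ 0<u<p^{s+1},\ \ p\nmid u&y&t+s<d\le t+a\\
x=y^{p^{\tau+1}u}&0<u<p^s&y&\tau+s<d\le\tau+a\\
y=x^{pu}&0<u<p^s&x&s<d\le a
\end{array}
\]
The sets $\mathcal L_s$ increase with $s$, and $\mathcal L_s$ has $d_s=p^s+\tau\eps_s+p^{s+1}-2$ elements. On a line of $\mathcal L_s$, let $z$ be a root of unity of order $p^d$, for any of the $a-s$ listed values of $d$. This gives a point lying on no other line of $\mathcal L_s$. Indeed, the third row is separated from the first two by comparing the orders of $x$ and $y$, and the other comparisons are between exponents modulo $p^d$.

Number the lines $\ell_0,\ell_1,\dots$ so that $\mathcal L_s=\{\ell_l:l<d_s\}$, and let $1+Z_l$ be the parameter of $\ell_l$. For $0\le l\le d_{a-1}$, let $P_l$ be the product of the equations, $x-y^n$ or $y-x^n$, of the first $l$ lines, and put $\kappa_l=\#\{s:l<d_s\}$.

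If $l<d_{a-1}$ and $P_l\eta\in J'$, then the restriction of $\eta$ to $\ell_l$ is divisible in $\Z_p[[Z_l]]$ by a fixed product $\phi_l$ of $\kappa_l$ cyclotomic polynomials, and $\phi_l(0)=p^{\kappa_l}$. So if we define $\kappa'_l$ by
\[ \{\eta(0):P_l\eta\in J'\}=p^{\kappa'_l}\Z_p, \]
then $\kappa'_l\ge\kappa_l$. This also holds for $l=d_{a-1}$, where $\kappa_l=0$.

\textsc{Step 2:} \emph{We have $\kappa'_l=\kappa_l$ for all $l$.} Assume this for $l<L$. For these $l$, choose $\eta_l$ with $P_l\eta_l\in J'$ and $\eta_l(0)=p^{\kappa_l}$. The restriction of $\eta_l$ to $\ell_l$ is $\phi_l$ times a unit.

Let $l<N\le L$, and suppose that $P_l\eta\in J'$ with $\eta\in\m^{N-l}$. Then there is a series $\theta(Z_l)$ of order at least $N-l$ such that $\eta-\theta\eta_l$ vanishes on $\ell_l$. Hence $P_l\eta-\theta P_l\eta_l=P_{l+1}\eta'$ with $\eta'\in\m^{N-l-1}$. Applying this for $l=0,\dots,N-1$, we see that the degree $N$ parts of the elements of $J'\cap\m^N$ form exactly the span of the degree $N$ parts of
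\[ p^{\kappa'_l}P_lZ_l^{N-l}\qquad(0\le l\le N), \]
where the last member is $p^{\kappa'_N}P_N$.

The linear part of the equation of $\ell_l$, together with $Z_l$, is a basis of the linear forms. So the degree $N$ parts of the $P_lZ_l^{N-l}$ are a $\Z_p$-basis of the forms of degree $N$. Therefore
\[ \log_p[T:T_{L+3}]=\sum_{N\le L}\sum_{l\le N}\kappa'_l. \]
By Lemma~\ref{comb}, the image of $\mu$ contains $\sum_s\min(N+1,d_s)=\sum_{l\le N}\kappa_l$ monomials of degree $N+2$. Lemma~\ref{upper} now gives $\kappa'_L\le\kappa_L$.

\textsc{Step 3:} \emph{The relation.} Put $b=a-1-s=\kappa_{d_s}$ and $Q=XYP_{d_s}$. By Step~2 there is an $\eta$ with $\eta(0)=p^b$ and $\rho=Q\eta\in XYJ'$. The lowest form of $Q$ has degree $d_s+2$, and is congruent modulo $p$ to
\[ X^{p^s+\tau\eps_s}Y^{p^s}(X^{\eps_s}-Y^{\eps_s}). \]
So $\rho$ has the required leading monomial. It remains to prove that $\nu_{\eps_s}(\eta)\ge b\eps_s$, which is clear if $b=0$.

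Let $b>0$, $E=\eps_{s+1}$ and $\nu=\nu_E$. By Lemma~\ref{newton}, $\nu(f_{a+\tau})=(b+\tau)E+p^{s+1}$, and the initial form of $f_a(X)$ is $\pi^{b-1}X^{p^{s+1}}(u\pi+u'X^E)$ with $u,u'\ne0$. Recall that $\rho$ is a combination of $f_a(X)$ and $f_{a+\tau}(Y)$.

If $\nu(\rho)<\nu(f_{a+\tau})$, then $\pi^{b-1}(u\pi+u'X^E)$ divides the initial form of $\rho$. It is coprime to the initial form of $Q$, which lies in $\mathbb F_p[X,Y]$, so $\nu(\eta)\ge bE$. Otherwise
\[ \nu(\eta)\ge(b+\tau)E+p^{s+1}-(d_s+2)\ge bE-p^s. \]
In both cases, a term of $\eta$ whose coefficient has valuation $b-t$, with $t\ge1$, has degree at least $tE-p^s\ge t\eps_s$.
\end{proof}

The next lemma trades factors $p$ in a relation for powers of a variable. The divisibility at the start of its proof is essentially a congruence of Weisman~\cite{weisman}.

\begin{lemma}\label{trade}
Let $\rho\in J$ be $s'$-steep with leading monomial $p^\kappa X^{\bl}$. Let $0\le s<\min(s',a_j)$ and $b=a_j-1-s$, and suppose that $\tau=\kappa-b\ge0$. Then $J$ contains an $s$-steep element with leading monomial $p^bX_j^{p^s+\tau\eps_s}X^{\bl}$.
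\end{lemma}

\begin{proof}
Write $X=X_j$, $a=a_j$, $\eps=\eps_s$, $E=\eps_{s+1}$, $\nu=\nu_\eps$ and $D=p^s+\tau\eps$.

The polynomial $f_{s+1}$ is monic of degree $p^{s+1}$, and $\nu(f_{s+1})=p^{s+1}$. So for $t\ge0$, the remainder of $X^{p^s+t\eps}$ on division by $f_{s+1}$ has value at least $p^s+t\eps$ and degree less than $p^s+\eps$. It therefore equals $p^tg_t$, where $g_t\in X\Z[X]$ and $\nu(g_t)\ge p^s$. Note that $g_0=X^{p^s}$. Put $g=g_\tau$. Since $\Z[X]/(f_{s+1})$ is torsion-free,
\begin{equation}\label{div}
p^{\tau-t}g\equiv X^{(\tau-t)\eps}g_t\pmod{f_{s+1}}\qquad(0\le t\le\tau).
\end{equation}

The quotient $\psi=f_a/f_{s+1}$ is a product of $b$ cyclotomic polynomials in $1+X$. Each has constant term $p$ and is divisible by $X^E$ modulo $p$. Hence
\[ \psi=\sum_{u=0}^bp^{b-u}X^{uE}\psi_u,\qquad \psi_u\in\Z[X],\quad\psi_0(0)=1. \]
Put $G_t=p^{\kappa-t}g$ for $\tau<t\le\kappa$. For $t=\tau,\tau-1,\dots,0$, define
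\[ G_t=\psi_0^{-1}\Bigl(\psi X^{(\tau-t)\eps}g_t-\sum_{u=1}^bX^{uE}\psi_uG_{t+u}\Bigr). \]
Multiplying \eqref{div} by $\psi$ and using descending induction on $t$, we obtain for $0\le t\le\kappa$
\[ G_t\equiv p^{\kappa-t}g\pmod{f_a},\qquad \operatorname{ord}G_t\ge1+(\tau-t)\eps,\qquad \nu(G_t)\ge p^s+(\kappa-t)\eps. \]
As $E-\eps\ge p^s$, we have $tE+\operatorname{ord}G_t>D$ for $t\ge1$. In particular, $G_0$ is $p^bX^D$ plus terms of higher degree.

Now write $\rho$ as in \eqref{steep}, so that $\rho_t\in\m^{|\bl|+tE}$. The element $\sum_tG_t\rho_t$ is congruent to $g\rho$ modulo $f_a(X)$, and so lies in $J$. Its summands with $t\ge1$ have order greater than $D+|\bl|$, so its leading monomial is $p^bX^DX^{\bl}$. Every summand has value at least $p^s+\kappa\eps+|\bl|=b\eps+D+|\bl|$, so it is $s$-steep.
\end{proof}

\subsection*{The triangular basis}

\begin{theorem}\label{basis}
The irredundant full monomials are exactly the $\mu(c,\n)$. For each $\lambda$, the group $T_\lambda$ has a basis, indexed by the reduced $\n$, of the form
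\[ p^{c_\lambda(\n)}X^{\n}+(\text{terms of smaller height}). \]
In particular, if an element of $T_\lambda$ involves no basis element of height greater than that of $X^{\n}$, then its coefficient at $X^{\n}$ is divisible by $p^{c_\lambda(\n)}$.
\end{theorem}

\begin{proof}
We first show that the divisors in Lemma~\ref{comb} are redundant. Full monomials divisible by $p^{a_1}$ are multiples of the leading monomial of $f_{a_1}(X_1)$. In the other case put $j=j(c)$. Then $c-b_j\ge a_h-a_j$, so by \eqref{rec} it suffices to treat
\begin{equation}\label{target}
\mu(b_j,\n')X_j^{p^s+(a_h-a_j)\eps_s}X_h^{p^{s+1}}.
\end{equation}
Lemma~\ref{pair} gives an $s$-steep element of $J$ whose leading monomial is \eqref{target} with $p^{b_j}$ in place of $\mu(b_j,\n')$. If the index $j(b_j)$ for $\n'$ does not exist, we are done. If it exists, call it $j'$. Then $s_{j'}<s$, and Lemma~\ref{trade} gives an $s_{j'}$-steep element in whose leading monomial $p^{b_j}$ has been replaced by
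\[ p^{b_{j'}}X_{j'}^{p^{s_{j'}}+(b_j-b_{j'})\eps_{s_{j'}}}. \]
Continuing along the recursion \eqref{rec}, we reach a redundant divisor of \eqref{target}.

Next we show that no $\mu(c,\n)$ is redundant. Put $\eps(\n)=\max_j\eps_{s_j}$ and $\delta=\sum_{\n}1/\eps(\n)$. For fixed $\n$, there are $N/\eps(\n)+O(1)$ values of $c$ with $\deg(c,\n)<N$. If $\mu(c_0,\n_0)$ were redundant, so would be its multiples $\mu(c,\n_0)$ for $c\ge c_0$. Then \eqref{count} would give
\[ \log_p[T:T_N]\le\bigl(\delta-1/\eps(\n_0)\bigr)N+O(1). \]

On the other hand, evaluate at the tuples $X_j=\zeta_j-1$, where $\zeta_j^{p^{a_j}}=1\ne\zeta_j$. There are as many tuples with $\zeta_j$ of order $p^{s_j+1}$ as there are $\n$ with levels $s_j$, and their Galois orbits have size $\max_j\eps_{s_j}$. So $T\otimes\Z_p$ embeds with finite index in the product of the rings of integers of $\delta$ totally ramified extensions of $\mathbb Q_p$. The subgroup $T_N$ maps into the product of the $N$-th powers of the maximal ideals. Thus $\log_p[T:T_N]\ge\delta N-O(1)$, a contradiction.

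Since $\mu$ is injective, \eqref{count} now gives $\log_p[T:T_\lambda]=\sum_{\n}c_\lambda(\n)$. The elements of $T_\lambda$ provided by Lemma~\ref{upper} span a subgroup of this same index, so they form a basis.
\end{proof}

\section{The lower central series of a free product of cyclic $p$-groups}\label{sec:lcs}

In this section and the next, $F=C_1*\dots*C_r$ with $r\ge2$. Here $C_i=\langle x_i\rangle$ has order $p^{\alpha_i}$, and $1\le\alpha_1\le\dots\le\alpha_r$. Put $X_i=x_i-1$ and $\Delta=\Delta(F)$. For $\lambda=(N,i)$, put
\[ \Delta_\lambda=p^i\Delta^N+\Delta^{N+1},\qquad F_\lambda=F_N^{p^i}F_{N+1}. \]
Then $F_\lambda\subseteq1+\Delta_\lambda$.

A direct sum of tensor products of the $I_a$ will be filtered summand by summand. For example, $\Delta$ is the direct sum of the groups $\Delta(C_{i_1})\otimes\dots\otimes\Delta(C_{i_m})$, over all nonempty sequences with no two adjacent indices equal. The resulting filtration is $\Delta_\lambda$, because $\Delta^N$ is spanned by the products of at least $N$ of the $X_i$.

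Let $K=F_2$, a free group of finite rank, and let $A=F/K$ and $M=K/K_2$. We have $\Z A=\bigoplus_ST_S$, where $S\subseteq\{1,\dots,r\}$ and $T_S=\bigotimes_{i\in S}\Delta(C_i)$. We use the standard exact sequence of right $A$-modules
\[ 0\to M\to\Delta/\Delta\,\Delta(K)\to\Delta(A)\to0, \]
in which the first map is $g\mapsto g-1$. Since $\Delta=\bigoplus_iX_i\Z F$, the middle term is $\bigoplus_i(X_i\Z A)\,\mathbf e_i$, where $\mathbf e_i$ marks the $i$-th summand. The second map adds the coordinates. Therefore
\begin{equation}\label{M}
M=\bigoplus_{|S|\ge2}\ \bigoplus_{j\in S,\ j\ne\min S}T_S\,(\mathbf e_{\min S}-\mathbf e_j).
\end{equation}
The image of $[x_i,x_j]$ is $X_iX_j(\mathbf e_i-\mathbf e_j)$, and commutation with $x_l$ acts as multiplication by $X_l$. So each monomial $X^{\bl}$ in a summand of \eqref{M} is the image of a commutator of weight $|\bl|$ in the $x_i$.

We call the basis elements $X^{\n}(\mathbf e_{\min S}-\mathbf e_j)$ of $M$, with $\n$ reduced, \emph{letters}. The words of length $m$ in the letters form a basis of $M^{\otimes m}$, and Theorem~\ref{basis} applies to each summand of this group. The \emph{content} of a word or of a basic commutator is the multiset of its letters. By \eqref{weight}, the height of a word $w$ and the quantities $\wt(c,w)$, $\deg(c,w)$ and $c_\lambda(w)$ depend only on its content.

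Let $\mathfrak k=\Delta(K)\Z F$, and identify $\mathfrak k^m/\mathfrak k^{m+1}$ with $P^{(m)}=M^{\otimes m}\otimes\Z A$.

\begin{lemma}\label{strict}
For $m\ge1$, the image of $\Delta_\lambda\cap\mathfrak k^m$ in $P^{(m)}$ is $P^{(m)}_\lambda$.
\end{lemma}

\begin{proof}
Put $P^{(0)}=\Delta/\mathfrak k=\Delta(A)$ and read $\mathfrak k^0$ as $\Delta$. A monomial of $P^{(m)}$ is the image of a product $p^i(g_1-1)\cdots(g_m-1)X_1^{l_1}\cdots X_r^{l_r}$, where the $g_j$ are commutators as above. So the image in question contains $P^{(m)}_\lambda$. Since $\mathfrak k\subseteq\Delta^2$, it follows that
\begin{equation}\label{ineq}
[\Delta:\Delta_\lambda]\le\prod_{m\ge0}[P^{(m)}:P^{(m)}_\lambda],
\end{equation}
where almost all factors are $1$. It suffices to prove equality.

Both sides are products of indices $[T:T_\lambda]$, and such an index does not depend on the order of the tensor factors. Record each factor $\Delta(C_i)$ by a commuting variable $t_i$, and put $t_S=\prod_{i\in S}t_i$. Including the empty product, the tensor products on the two sides are enumerated by
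\[ \Bigl(1-\sum_i\frac{t_i}{1+t_i}\Bigr)^{-1}\qquad\text{and}\qquad\frac{\prod_i(1+t_i)}{1-\sum_{|S|\ge2}(|S|-1)t_S}. \]
These agree, because $\prod_i(1+t_i)\cdot\bigl(1-\sum_it_i/(1+t_i)\bigr)=\sum_S(1-|S|)t_S$. So equality holds in \eqref{ineq}.
\end{proof}

\begin{lemma}\label{lie}
Put $L^{(m)}_\lambda=L^{(m)}\cap(M^{\otimes m})_\lambda$.
\begin{itemize}
\item[(i)] If $u\in L^{(m)}$ has a single content $w$ and is divisible by $p^{c_\lambda(w)}$, then $\br((M^{\otimes m})_\lambda)$ contains an element equal to $u$ plus terms of smaller height.
\item[(ii)] $L^{(m)}_\lambda=\br((M^{\otimes m})_\lambda)$.
\item[(iii)] $\log_p[L^{(m)}:L^{(m)}_\lambda]=\sum_Bc_\lambda(B)$, where $B$ runs over the basic commutators of weight $m$ in the letters.
\end{itemize}
\end{lemma}

\begin{proof}
The map $\br$ is a signed sum of permutations of the tensor factors, so it preserves contents and the filtration. Since $L^{(m)}$ is a direct summand, in (i) we have $u=\br(p^{c_\lambda(w)}u')$ with $u'$ of content $w$. Replace each word in $p^{c_\lambda(w)}u'$, with its factor $p^{c_\lambda(w)}$, by the corresponding basis element from Theorem~\ref{basis}. This proves (i).

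Now let $u\in L^{(m)}_\lambda$. Its components of the various contents are Lie elements. By Theorem~\ref{basis}, those of greatest height satisfy the hypothesis of (i). Induction on the greatest height gives (ii). The same description of the components of greatest height gives (iii).
\end{proof}

\begin{theorem}\label{lcs}
Let $\lambda=(N,i)$ with $N\ge2$.
\begin{itemize}
\item[(i)] $F\cap(1+\Delta_\lambda)=F_\lambda$. In particular, $F\cap(1+\Delta^N)=F_N$.
\item[(ii)] The image of $F_\lambda\cap K_m$ in $L^{(m)}$ is $L^{(m)}_\lambda$.
\item[(iii)] Write $F_N/F_{N+1}$ as a direct sum of cyclic groups. The number of summands of order greater than $p^i$ is the number of pairs $(c,B)$, with $c\ge0$ and $B$ a basic commutator of any weight in the letters, such that $\wt(c,B)=(N,i)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $g\in K_m\cap(1+\Delta_\lambda)$ have image $u\in L^{(m)}$. Then $g-1$ maps to $u\otimes1\in P^{(m)}$, so $u\in L^{(m)}_\lambda$ by Lemma~\ref{strict}.

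Conversely, by Lemma~\ref{lie}(ii), the group $L^{(m)}_\lambda$ is spanned by brackets of monomials of weight $(N',i')\ge\lambda$. Such a bracket is the image of the $p^{i'}$-th power of a commutator lying in $F_{N'}\cap K_m$. This proves (ii), and shows that $g\in F_\lambda K_{m+1}$.

Any element of $F\cap(1+\Delta^2)$ lies in $K$, and $K_m\subseteq F_{2m}$. So induction on $m$ gives (i).

By (ii) and Lemma~\ref{lie}(iii), $\log_p[K:F_\lambda]$ is the number of pairs $(c,B)$ of weight less than $\lambda$. Comparing $(N,i)$ with $(N,i+1)$ gives (iii).
\end{proof}

\begin{remark}
For $C_2*C_2*C_2$ there are three letters of degree two and two of degree three, and $\wt(c,B)=(\deg B+c,0)$, where $\deg B$ is the sum of the degrees of the letters in $B$. So $F_2/F_3$, $F_3/F_4$ and $F_4/F_5$ are elementary abelian of ranks $3$, $5$ and $8$. For $p=r=2$, the order of $F_3/F_4$ comes out as $2^{2\alpha_1-1}$ if $\alpha_1=\alpha_2$, and as $2^{2\alpha_1}$ otherwise. This agrees with Struik's normal form, as quoted in \cite[Section~5]{magI}.
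\end{remark}

\section{$k$-nilpotent products of cyclic $p$-groups, $k$ arbitrary}\label{sec:center}

We first deal with central elements of the commutator subgroup. Let $\xi$ be the letter $X_{r-1}X_r(\mathbf e_{r-1}-\mathbf e_r)$, which is the image of $[x_{r-1},x_r]$. Let $T^*=\Delta(C_{r-1})\otimes\Delta(C_r)$ be the summand of $M$ containing it.

\begin{lemma}\label{nocenter}
If $n\ge2$, $g\in F_n$ and $[g,F]\subseteq F_{n+2}$, then $g\in F_{n+1}$.
\end{lemma}

\begin{proof}
Suppose that $g\notin F_{n+1}$. Every element of $gF_{n+1}$ satisfies the hypotheses. Choose $g$ within this coset so that $g\in K_m$ with $m$ as large as possible. Subject to this, choose it so that the greatest height occurring in its image $u\in L^{(m)}$ is as small as possible.

By Lemma~\ref{lie}(i) and Theorem~\ref{lcs}(ii), some component of $u$ of greatest height, of content $w$ say, is not divisible by $p^{c_{(n+1,0)}(w)}$. Write this component as $p^cu_1$ with $u_1\not\equiv0\pmod p$. Then
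\begin{equation}\label{small}
\deg(c,w)\le n.
\end{equation}

The word $w$ involves a generator other than $x_r$, and so has a variable with $b_j\le\alpha_{r-1}-1$. The two variables of $\xi$ have level $0$ and $b_j\ge\alpha_{r-1}-1$. So appending $\xi$ does not alter the maxima in \eqref{weight}, and
\[ \deg(c,w\xi)=\deg(c,w)+2\le n+2. \]

By the Three Subgroups Lemma, $[g,F_2]\subseteq F_{n+3}$. Hence $[u,\xi]\in(M^{\otimes(m+1)})_{n+3}$. The component of $[u,\xi]$ of content $w\xi$ is $p^c[u_1,\xi]$, and no greater height occurs in $[u,\xi]$. Theorem~\ref{basis} therefore gives $[u_1,\xi]\equiv0\pmod p$.

In a free associative algebra over $\mathbb F_p$, only polynomials in a free generator commute with that generator. So $w=\xi^m$. As $u_1$ is a nonzero Lie element, $m=1$.

All other letters of $T^*$ have greater height than $\xi$. So the component of $u$ in $T^*$ is $p^cX_{r-1}X_r$ times an integer prime to $p$. The image $uX_{r-1}$ of $[g,x_{r-1}]$ lies in $M_{n+2}$, and taking its component in $T^*$ gives $p^cX_{r-1}^2X_r\in T^*_{n+2}$.

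Since $\alpha_{r-1}\le\alpha_r$, we may set both variables equal to $X$, obtaining $p^cX^3\in I^{n+2}$ for $I=I_{\alpha_{r-1}}$. Multiplication by $X$ is injective on $I$, so $p^cX\in I^n$. By Theorem~\ref{basis} in one variable, $\deg(c,X)\ge n$. But $\deg(c,X)=\deg(c,\xi)-1$ by \eqref{weight}, contradicting \eqref{small}.
\end{proof}

\begin{theorem}[Magidin \cite{magI,magII} for $k\le p$]\label{center}
Let $k\ge1$ and $r\ge2$. Let $H$ be the $(k+1)$-nilpotent product of cyclic groups $\langle x_i\rangle$ of orders $1<p^{\alpha_1}\le\dots\le p^{\alpha_r}$. Then
\[ Z(H)=\bigl\langle x_r^{p^\beta},\,H_{k+1}\bigr\rangle,\qquad\text{where }\beta=\alpha_{r-1}+\left\lfloor\frac{k-1}{p-1}\right\rfloor. \]
\end{theorem}

\begin{proof}
Write $\alpha=\alpha_{r-1}$. That $x_r^{p^\beta}$ is central is \cite[Lemma~3.18]{magI}; here is a short proof. Let $j<r$. By Lemma~\ref{upper}, $p^cX_j\in\Delta^{1+(c-\alpha+1)(p-1)}$ for $c\ge\alpha-1$, and trivially $p^cX_j\in\Delta$ for smaller $c$. Also $l\ge1+v(l)(p-1)$ for $l\ge1$. So every term of $X_jf_\beta(X_r)$ and of $f_\beta(X_r)X_j$ lies in
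\[ \Delta^{2+(\beta-\alpha+1)(p-1)}\subseteq\Delta^{k+2}. \]
By Theorem~\ref{lcs}(i), $[x_j,x_r^{p^\beta}]\in F_{k+2}$.

Conversely, let $g\in F$ be central modulo $F_{k+2}$. The center of $F/F_3$ is generated by $x_r^{p^\alpha}$ and $F_2/F_3$ \cite[Lemma~4.1]{magI}. So $g\equiv x_r^h\pmod K$ with $p^\alpha\mid h$. Suppose that $t=v(h)<\min(\beta,\alpha_r)$. Replacing $g$ by a power, we may assume that $h=p^t$.

Write $X=X_{r-1}$ and $Y=X_r$. Since $[x_{r-1},x_r,g]\in F_{k+3}$, Theorem~\ref{lcs}(ii) gives $XYf_t(Y)\in T^*_{k+3}$. Apply Lemma~\ref{pair} to the exponents $\alpha\le t$, with $s=0$. We obtain $\rho\in(Yf_\alpha(X),Xf_t(Y))$ such that $Y\rho$ has leading monomial
\[ \sigma=p^{\alpha-1}X^{1+(t-\alpha)(p-1)}Y^{p+1}. \]
The image of $Y\rho$ in $T^*\otimes\Z_p$ is a multiple of $XYf_t(Y)$, so it lies in $T^*_{k+3}\otimes\Z_p$. Since $t<\beta$, the degree of $\sigma$ is $3+(t-\alpha+1)(p-1)\le k+2$. Hence $\sigma$ is redundant for $T^*$. But since $t<\alpha_r$, Lemma~\ref{comb} shows that $\sigma$ is in the image of $\mu$. This contradicts Theorem~\ref{basis}.

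Thus $g\in\langle x_r^{p^\beta}\rangle K$, and we may assume that $g\in K$. Lemma~\ref{nocenter}, applied for $n=2,\dots,k$, gives $g\in F_{k+1}$.
\end{proof}

This settles \cite[Question~5.3]{magI}.

\begin{theorem}[Baer \cite{baer} for $k=1$; Magidin \cite{magI,magII} for $k\le p$]\label{main}
Let $p$ be any prime and $k$ any positive integer. The $k$-nilpotent product $G$ of cyclic groups of orders $1<p^{\alpha_1}\le\dots\le p^{\alpha_r}$ is capable if and only if $r>1$ and
\[ \alpha_r\le\alpha_{r-1}+\left\lfloor\frac{k-1}{p-1}\right\rfloor. \]
\end{theorem}

\begin{proof}
Necessity is \cite[Theorem~3.19]{magI}, and is also contained in Theorem~\ref{baer} below. If the condition holds, then $x_r^{p^\beta}=e$ in Theorem~\ref{center}. So $H/Z(H)=H/H_{k+1}\cong G$.
\end{proof}

The whole upper central series $Z_c$ can be read off as well.

\begin{corollary}
Let $r\ge2$ and $k,c\ge1$, and let $H$ be the $(k+c)$-nilpotent product of the $C_i$. Then $Z_c(H)=\langle x_r^{p^\beta},H_{k+1}\rangle$, with $\beta$ as in Theorem~\ref{center}.
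\end{corollary}

\begin{proof}
Put $\beta'=\alpha_{r-1}+\lfloor\frac{k+c-2}{p-1}\rfloor\ge\beta$. By Theorem~\ref{center}, $H/Z(H)$ is the $(k+c-1)$-nilpotent product with $\alpha_r$ replaced by $\min(\alpha_r,\beta')$. Use induction on $c$.
\end{proof}

\section{Applications to arbitrary cyclic factors}\label{sec:appl}

Now let $F$ be the free product of any family of nontrivial cyclic groups $C_i=\langle x_i\rangle$. For a prime $p$, put $\alpha_i(p)=v_p(|C_i|)$ if $C_i$ is finite, and $\alpha_i(p)=\infty$ otherwise. We also set $v_p(0)=\infty$.

A \emph{$p$-quotient} $\bar F$ of $F$ is obtained by replacing each $C_i$ with a quotient that is a finite $p$-group, all but finitely many of these being trivial. If $g\notin F_n$, then $\bar g\notin\bar F_n$ in some $p$-quotient, for some prime $p$. To see this, retract onto the factors that occur in $g$, and use that a finitely generated nilpotent group is residually of prime power order~\cite{gruenberg}. So Theorem~\ref{lcs}(i) gives at once:

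\begin{corollary}
If $F$ is any free product of cyclic groups, then $F\cap(1+\Delta(F)^n)=F_n$ for all $n$.
\end{corollary}

\begin{theorem}\label{gencenter}
For $k\ge1$, the center of $F/F_{k+2}$ is generated by $F_{k+1}/F_{k+2}$ and the powers $x_i^h$ such that
\begin{equation}\label{star}
v_p(h)\ge\min\left(\alpha_i(p),\ \alpha_j(p)+\left\lfloor\frac{k-1}{p-1}\right\rfloor\right)
\end{equation}
for all $j\ne i$ and all primes $p$ with $\alpha_j(p)>0$.
\end{theorem}

\begin{proof}
Whether $[x_i^h,x_j]\in F_{k+2}$ can be tested in the $p$-quotients of $C_i*C_j$. By Theorem~\ref{center}, these tests give exactly the conditions \eqref{star}.

Now let $g=\bigl(\prod x_i^{h_i}\bigr)g'$ be central modulo $F_{k+2}$, where the indices $i$ are distinct and $g'\in F_2$. In each $p$-quotient, Theorem~\ref{center} shows that every $\bar x_i^{h_i}$ is central modulo $\bar F_{k+2}$, and that $\bar g'\in\bar F_{k+1}$. (This is trivial if $\bar F$ is cyclic.) The same therefore holds in $F$.
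\end{proof}

We can now extend Baer's Theorem in its original generality.

\begin{theorem}[Baer \cite{baer} for $k=1$]\label{baer}
Let $k\ge1$, and let $G$ be the $k$-nilpotent product of any family of nontrivial cyclic groups $C_i$. The following are equivalent:
\begin{itemize}
\item[(a)] $G$ is capable.
\item[(b)] For every $c\ge1$ there is a group $H$ with $G\cong H/Z_c(H)$.
\item[(c)] Both of the following hold:
\begin{itemize}
\item[(i)] If exactly one $C_i$ is infinite, then the orders of the others are unbounded.
\item[(ii)] If every $C_i$ is finite, then for each $i$ and each prime $p$ dividing $|C_i|$ there is a $j\ne i$ such that $p$ divides $|C_j|$ and
\[ \alpha_i(p)\le\alpha_j(p)+\left\lfloor\frac{k-1}{p-1}\right\rfloor. \]
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Condition (c) says precisely that, for every $i$, the inequalities \eqref{star} force $x_i^h=e$. Indeed, they do so whenever some $C_j$ with $j\ne i$ is infinite. If $C_i$ is the only infinite factor, they force $h=0$ exactly when the other orders are unbounded. If all factors are finite, (ii) fails for $i$ and $p$ exactly when $h=|C_i|/p$ satisfies them.

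Assume (c). It remains true when $k$ is increased, so Theorem~\ref{gencenter} gives $Z(F/F_{n+2})=F_{n+1}/F_{n+2}$ for all $n\ge k$. Hence $H=F/F_{k+c+1}$ satisfies (b). Clearly (b) implies (a).

Finally, assume that $G=H/Z(H)$. Let $\Phi$ be free on elements $y_i$, and let $R$ be the kernel of the map $\Phi\to F$ sending $y_i$ to $x_i$. The group $R/[R,\Phi]$ is generated by the elements $y_i^{|C_i|}$ with $C_i$ finite. These are independent modulo $\Phi_2$, so $R\cap\Phi_2=[R,\Phi]$.

Lift $\Phi\to G$ to a homomorphism $\theta\colon\Phi\to H$. Then $H=\theta(\Phi)Z(H)$, and $\theta$ kills $[R,\Phi]\Phi_{k+2}$. If $x_i^h$ satisfies \eqref{star}, then for every $j$,
\[ [y_i^h,y_j]\in R\Phi_{k+2}\cap\Phi_2=[R,\Phi]\Phi_{k+2}. \]
So $\theta(y_i^h)\in Z(H)$. Thus $x_i^h$ is trivial in $G$, and hence in $C_i$. This proves (c).
\end{proof}

\end{document}
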